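# THE ABSCISSA OF CONVERGENCE OF CONTINUED FRACTIONS FOR GAMMA QUOTIENTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramanujan expanded several special quotients of gamma functions in continued fractions. We solve the convergence problem for the Jacobi fraction of an arbitrary quotient $\prod\Gamma(x+\alpha_i)/\Gamma(x+\beta_i)$ with complex parameters and $\sum(\alpha_i-\beta_i)$ an integer. There is an explicit abscissa of convergence. To its right the fraction represents the quotient, and to its left it represents the reflected quotient. Convergence holds off a bounded number of shrinking discs, and is locally uniform for almost all parameters. The result follows from a general theorem on divergent series with two opposite Stokes lines, which assumes no positivity.

**Key words.** continued fractions, gamma function, Padé approximants, contiguous relations, Meixner–Pollaczek polynomials

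**AMS subject classifications.** 30B70, 33B15, 40A15, 41A21

## 1. Introduction

Chapter 12 of Ramanujan's second notebook contains a series of continued fractions for quotients of gamma functions [1]. The following is typical.

**Theorem A** (Ramanujan, Entry 33; see [1], [8]). *Let*
$$\mathcal P=\Gamma\Big(\frac{x+m+n+1}2\Big)\Gamma\Big(\frac{x-m-n+1}2\Big),\qquad \mathcal Q=\Gamma\Big(\frac{x+m-n+1}2\Big)\Gamma\Big(\frac{x-m+n+1}2\Big).$$
*If $\operatorname{Re}x>0$, then*
$$\frac{\mathcal P-\mathcal Q}{\mathcal P+\mathcal Q}=\frac{mn}{x}\ {{}\atop+}\ \frac{(m^2-1^2)(n^2-1^2)}{3x}\ {{}\atop+}\ \frac{(m^2-2^2)(n^2-2^2)}{5x}\ {{}\atop+\cdots}.$$

The series culminates in Entry 40, where $\mathcal P$ and $\mathcal Q$ have eight factors each. Watson [18] gave its basic analogue. Masson [13] and Gupta and Masson [7] derived these results from three-term contiguous relations and Pincherle's theorem. They also found that, when the fraction does not terminate, its value involves hypergeometric series in place of the products. Only a few further families of explicit fractions are known [2], [14].

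Every gamma quotient with a Laurent expansion at infinity nevertheless has a Jacobi fraction, whose elements can be computed one after another from Stirling's series. It is natural to ask where this fraction converges, and to what. The theorems of Stieltjes and Hamburger [17] need a positive weight, as does their extension to rational perturbations by López Lagomasino [11]. The theorems of Magnus [12] and Stahl [15] allow complex weights, but concern convergent series. Here the series diverges and the weight is complex.

The purpose of this paper is to answer the question for all values of the parameters. The main result is Theorem 6 in Section 4, and its form for gamma quotients is Corollary 8. As an example, the Jacobi fraction of
$$\frac{\Gamma(x+\frac12)^3}{\Gamma(x)\Gamma(x+\frac34)^2}\tag{1.1}$$
converges to (1.1) for $\operatorname{Re}x>\frac1{2\pi}\arctan\frac12$. To the left of this line it converges to $\Gamma(1-x)\Gamma(\frac14-x)^2/\Gamma(\frac12-x)^3$. Corollary 9 shows that the half-plane of Theorem A persists for quotients of Ramanujan's form with any number of factors, including the quotient of Entry 40. Corollary 10 treats tails of hypergeometric series.

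Since no explicit recurrence is available, we compare the fraction with one that comes from a contiguous relation. The comparison uses the Riemann–Hilbert description of orthogonal polynomials [6] and the factorization of jumps due to Deift and Zhou [5]. For positive weights with the same exponential decay, see Kriecherbauer and McLaughlin [10]. The way in which an index selects the abscissa resembles the choice of a dominant Fisher–Hartwig representation [4].

## 2. The abscissa

Let $\hat f=\sum_{k\ge k_0}c_kx^{-k}$ be a formal Laurent series. For each $n$ there are polynomials $P_n$ and $Q_n\ne0$ with
$$\deg Q_n\le n,\qquad Q_n\hat f-P_n=O(x^{-n-1}).\tag{2.1}$$
The quotient $f_n=P_n/Q_n$ is unique. When the Hankel determinants do not vanish, it is the $n$th approximant of the Jacobi fraction
$$\hat f=\text{polynomial}+\frac{b_0}{x-a_0}\ {{}\atop-}\ \frac{b_1}{x-a_1}\ {{}\atop-}\ \frac{b_2}{x-a_2}\ {{}\atop-\cdots}.\tag{2.2}$$
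Otherwise some partial denominators have higher degree, and the $f_n$ are the approximants listed with repetitions.

We call two meromorphic functions $f_+,f_-$ on $\mathbb C$ a *pair of sums* of $\hat f$ if the following conditions hold.

(a) As $x\to\infty$, $f_+\sim\hat f$ in every half-plane $\operatorname{Re}x\ge c$, and $f_-\sim\hat f$ in every half-plane $\operatorname{Re}x\le c$.

(b) There are $s\in\mathbb R$, $\omega_\pm>0$ and $C_\pm\neq0$ such that, uniformly in vertical strips,
$$w:=f_+-f_-=C_\pm\, x^se^{\pm i\omega_\pm x}\big(1+O(1/x)\big),\qquad \operatorname{Im}x\to\pm\infty.\tag{2.3}$$

Define $\kappa>0$ and $\theta\in(-\pi/2,\pi/2)$ by
$$\omega_\pm=\kappa(\pi\pm2\theta).$$

A real number $\sigma$ is *regular* if the line $\operatorname{Re}x=\sigma$ contains no zero of $w$ and no pole of $f_\pm$. All numbers outside a discrete set are regular. For regular $\sigma$ put
$$I(\sigma)=\frac1{2\pi}\Big[\arg w(\sigma+iy)\Big]_{y=-\infty}^{y=\infty}+N_-(\sigma)-N_+(\sigma).\tag{2.4}$$
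Here $N_+$ counts the poles of $f_+$ to the right of the line, and $N_-$ counts the poles of $f_-$ to its left, with multiplicity. Both are finite by (a).

Let $\mathrm{mult}(x)$ be the order of $w$ at $x$ plus the orders of the poles of $f_+$ and $f_-$ at $x$. This is a nonnegative integer.

**Lemma 1.** *For regular $\sigma_1<\sigma_2$,*
$$I(\sigma_2)-I(\sigma_1)=\kappa(\sigma_2-\sigma_1)+\sum_{\sigma_1<\operatorname{Re}x<\sigma_2}\mathrm{mult}(x).$$

*Proof.* Apply the argument principle to $w$ on a tall rectangle between the two lines. By (2.3) the horizontal sides contribute $-(\omega_++\omega_-)(\sigma_2-\sigma_1)$ in the limit. The change in $N_--N_+$ is the number of poles of $f_+$ and $f_-$ between the lines. ∎

Thus $I$ increases from $-\infty$ to $\infty$ and changes sign at exactly one point $\sigma_*$, which we call the *abscissa*. We also put
$$k_+=\lfloor I(\sigma_*+0)\rfloor,\qquad k_-=\lfloor -I(\sigma_*-0)\rfloor .\tag{2.5}$$
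These integers are nonnegative, and their sum is at most the total multiplicity on the line $\operatorname{Re}x=\sigma_*$.

The substitution $x\to-x$ interchanges the roles of $f_+$ and $f_-$ and replaces $I(\sigma)$ by $-I(-\sigma)$. It is therefore enough to study the right half-plane.

## 3. A contiguous relation and its solutions

Fix a real $\lambda\ge1$. For $\pm\operatorname{Re}u>-\lambda$ let
$$r_n^\pm(u)=\int_0^{\pm\infty}\frac{e^{-uy}\sinh^n(y/2)}{\cosh^{n+2\lambda}(y/2+i\theta)}\,dy .$$
Integration by parts gives
$$(n+2\lambda)r^\pm_{n+1}+2\big[u\cos\theta+i(n+\lambda)\sin\theta\big]r^\pm_n-nr^\pm_{n-1}=2(\cos\theta)^{1-2\lambda}\delta_{n0}.\tag{3.1}$$
Let $p_n(u)$ solve the homogeneous equation for all $n\ge0$, with $p_0=1$. These are Meixner–Pollaczek polynomials [9, §9.7]. With $z_\pm=\pm e^{\mp i\theta}$, their generating function is
$$\sum_{n\ge0}\frac{(2\lambda)_n}{n!}p_n(u)y^n=(1-z_+y)^{u-\lambda}(1-z_-y)^{-u-\lambda}.\tag{3.2}$$
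From (3.1) and the beta integral,
$$r_n^+-r_n^-=p_nw_0,\qquad w_0(u)=\frac{4^\lambda}{\Gamma(2\lambda)}e^{2i\theta u}\Gamma(\lambda+u)\Gamma(\lambda-u).\tag{3.3}$$

The measure $d\mu=w_0(v)\,dv/2\pi i$ on the imaginary axis is positive, and Fourier inversion gives
$$r_n^\pm(u)=\int\frac{p_n(v)\,d\mu(v)}{u-v},\qquad\pm\operatorname{Re}u>0 .$$
As $u\to\infty$ in the corresponding closed half-plane,
$$r_n^\pm(u)=\frac{n!\,u^{-n-1}}{2^n(\cos\theta)^{n+2\lambda}}\big(1+O(1/u)\big).\tag{3.4}$$
Hence the $p_n$ are orthogonal with respect to $\mu$. The Casoratian $W=p_nr^\pm_{n-1}-p_{n-1}r^\pm_n$ depends neither on $u$ nor on the sign. Since $p_n$ has leading coefficient $(-2\cos\theta)^n/(2\lambda)_n$, we obtain
$$|W|\asymp n^{-2\lambda},\qquad \int|p_n|^2d\mu\asymp n^{1-2\lambda}.\tag{3.5}$$

Now let $n\to\infty$. Watson's lemma in the variable $e^{\mp y}$, and Darboux's method applied to (3.2), give
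$$r_n^\pm=z_\pm^n\,n^{-\lambda\mp u}g_\pm(u)\big(1+O(1/n)\big),\tag{3.6}$$
$$p_n=z_-^nn^{u-\lambda}\big(h_-(u)+O(1/n)\big)+z_+^nn^{-u-\lambda}\big(h_+(u)+O(1/n)\big),\tag{3.7}$$
locally uniformly in $u$. Here $g_\pm$ is a nonzero constant times $\Gamma(\lambda\pm u)e^{i\theta u}(2\cos\theta)^{\mp u}$, and $h_\pm$ is an exponential function divided by $\Gamma(\lambda\mp u)$.

We also need estimates when $u$ is comparable with $n$. Throughout, $t=1+|u|$.

**Lemma 2.** *There is $\varepsilon_0>0$ such that, uniformly for $|\operatorname{Re}u|\le\frac14$ and $t\le\varepsilon_0n$,*
$$|r_n^\pm|\asymp|g_\pm(u)|\,n^{-\lambda\mp\operatorname{Re}u},\qquad r_n^\pm/r_{n-1}^\pm=z_\pm+O(t/n).$$

*Proof.* For $k\ge n$ let $z_\pm(k)$ be the roots of
$$(k+2\lambda)z^2+2[u\cos\theta+i(k+\lambda)\sin\theta]z-k=0.$$
They are analytic functions of $1/k$ and $u/k$. Hence
$$z_\pm(k)=z_\pm+O(t/k),\qquad z_\pm(k+1)-z_\pm(k)=O(t/k^2).$$
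For fixed $u$ we have $z_\pm(k)=z_\pm\big(1-(\lambda\pm u)/k+O(k^{-2})\big)$.

Now fix only $\operatorname{Re}u$, and regard the roots as functions of the two real variables $1/k$ and $\operatorname{Im}u/k$. When the first variable vanishes, both roots have modulus one. Therefore
$$\log|z_\pm(k)|=-(\lambda\pm\operatorname{Re}u)/k+O(t/k^2).\tag{3.8}$$

Write a solution $y_k$ of the recurrence in the form
$$\binom{y_k}{y_{k-1}}=\Big(\prod_{i=n}^{k-1}z_+(i)\Big)\begin{pmatrix}z_+(k)&z_-(k)\\1&1\end{pmatrix}X_k .$$
The recurrence becomes $X_{k+1}=\operatorname{diag}\big(1,z_-(k)/z_+(k)\big)X_k+L_kX_k$, with $L_k=O(t/k^2)$. It is satisfied by the bounded solution of
$$X_k=\binom10-\sum_{j\ge k}\operatorname{diag}\Big(1,\prod_{i=k}^j\frac{z_+(i)}{z_-(i)}\Big)L_jX_j .$$
By (3.8) the product here is $O((j/k)^{1/2})$. For small $\varepsilon_0$ the equation is thus a contraction, and $X_k=\binom10+O(t/k)$.

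For fixed $u$, the resulting $y_k$ is a nonzero constant times $z_+^kk^{-\lambda-u}(1+O(1/k))$. By (3.6), no nonzero solution is $O(k^{-\lambda-1/2})$. Hence $y_k$ is a multiple of $r_k^+$, which gives the estimate for the ratio.

By (3.8), the quantity $|y_k|k^{\lambda+\operatorname{Re}u}$ changes by a bounded factor between $k=n$ and $k=\infty$. This gives the estimate for $|r_n^+|$. The proof for $r_n^-$ is the same. ∎

Put $\rho=\varepsilon_0n/3$ and
$$\mathbf p=\binom{p_n}{p_{n-1}},\qquad \mathbf r^\pm=\binom{r_n^\pm}{r^\pm_{n-1}},\qquad \mathbf e_\pm=\binom{z_\pm}{1}.$$
In the strip $|\operatorname{Re}u|\le\frac14$ we have $|g_+g_-|\asymp|w_0|$ and $|g_+/g_-|\asymp t^{2\operatorname{Re}u}$. So for $|u|\le2\rho$ in this strip,
$$|\mathbf r^\pm|^2\asymp|w_0W|\,(t/n)^{\pm2\operatorname{Re}u}.\tag{3.9}$$
By (3.3) it follows that
$$|\mathbf p|^2w_0=O(n^{-2\lambda})\qquad(\operatorname{Re}u=0,\ |u|\le2\rho).\tag{3.10}$$

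**Lemma 3.** *For $|u|\le\rho$ and $\pm\operatorname{Re}u\ge0$ we have $|\mathbf p|\,|\mathbf r^\pm|=O(|W|)$.*

*Proof.* Let $G=p_kr_{k'}^+/W$ with $k,k'\in\{n-1,n\}$. If $k\le k'$, orthogonality gives
$$p_kr_{k'}^+=\int \frac{p_kp_{k'}\,d\mu}{u-v}.$$
Hence $G=O(1+n/\operatorname{Re}u)$ by (3.5). The definition of $W$ gives the same bound in the remaining case.

By (3.9) and (3.10), $G$ is bounded on the diameter of the half-disc $|u|\le2\rho$, $\operatorname{Re}u\ge0$. On its arc, $|1+u^2/4\rho^2|=\operatorname{Re}u/\rho$. Now apply the maximum principle to $(1+u^2/4\rho^2)G$. The other sign is treated in the same way. ∎

## 4. Asymptotics and the convergence theorem

Let $f_\pm$ be a pair of sums. Fix a regular $\sigma$ such that
$$I(\sigma)=\tfrac12l+\gamma,\qquad l\in\{0,1,2,\dots\},\quad|\gamma|<\tfrac14 .\tag{4.1}$$
Fix also a compact set $K$ in $\operatorname{Re}x>\sigma$ containing no pole of $f_+$. We use the variable
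$$u=\kappa(x-\sigma)+\gamma+i\tau ,$$
where the real number $\tau$ is chosen in Lemma 4. The line $\operatorname{Re}x=\sigma$ becomes $\operatorname{Re}u=\gamma$.

Choose a polynomial $T$ of degree $\lceil l/2\rceil$ with simple zeros to the right of this line, away from $K$ and the poles of $f_+$. Choose a polynomial $U$ of degree $\lfloor l/2\rfloor$ with zeros to the left of the line, away from the poles of $f_-$. Finally choose an integer $j\ge0$ such that
$$\lambda=j+\tfrac12(s+1+\deg T-\deg U)\ge1 .$$
We apply Section 3 with this $\lambda$, and write $S_0=u^{-j}$.

Fix $\delta>0$ with $|\gamma|+\delta<\frac14$. We take it so small that the strip $|\operatorname{Re}u-\gamma|\le2\delta$ avoids $K$, the zeros of $w,T,U$ and the poles of $f_\pm$.

**Lemma 4.** *For a suitable $\tau$, and after multiplying $f_\pm$ by a nonzero constant,*
$$\frac{wT}{Uw_0}=S_0^2\big(1+O(1/u)\big)\tag{4.2}$$
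*at both ends of every vertical strip. Moreover,*
$$\frac{wT}{Uw_0}=S_+S_-\qquad(|\operatorname{Re}u-\gamma|\le\delta).$$
*Here $S_\pm$ is meromorphic and free of zeros in $\pm(\operatorname{Re}u-\gamma)\ge-\delta$, and has there the same poles as $f_\pm$, with the same orders. At infinity it satisfies $S_\pm=S_0\big(1+O(t^{-1}\log t)\big)$.*

*Proof.* Let $d_\pm(u)$ be the monic polynomial whose zeros are the poles counted by $N_\pm$. Put
$$\Omega=\frac{wT}{Uw_0}\,d_+d_-\,(u+1)^{j-N_+}(u-1)^{j-N_-}.$$
By (2.3) and Stirling's formula, $\Omega$ has nonzero limits as $\operatorname{Im}u\to\pm\infty$, approached with error $O(1/u)$.

Along the line $\operatorname{Re}u=\gamma$ the argument of $w_0$ increases by $2\pi\gamma$. A linear factor contributes $\pi$ if its zero lies to the left of the line, and $-\pi$ if it lies to the right. So the argument of $\Omega$ increases by
$$2\pi I(\sigma)-\pi l-2\pi\gamma=0.$$

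A change of $\tau$ multiplies the ratio of the two limits by an arbitrary positive number. We may therefore make the limits equal, and then make them equal to 1. Now $\log\Omega=O(1/t)$ in the strip $|\operatorname{Re}u-\gamma|\le2\delta$.

Cauchy's formula over the two edges of this strip gives $\log\Omega=\chi_++\chi_-$. The function $\chi_\pm$ is holomorphic in $\pm(\operatorname{Re}u-\gamma)\ge-\delta$ and is $O(t^{-1}\log t)$ at infinity there. Take
$$S_\pm=(u\pm1)^{N_\pm-j}e^{\chi_\pm}/d_\pm .\qquad∎$$

Let $P,Q$ be any solution of (2.1) with index $n+j$. Put
$$R_\pm=Qf_\pm-P,\qquad q=QU/T .$$
Then $R_+-R_-=Qw$. We define a row vector $A(u)$ piecewise by
$$\begin{aligned}
&A\mathbf p=S_0q,&&A\mathbf r^\pm=R_\pm/S_0&&\text{for }|u|>\rho,\ \pm\operatorname{Re}u>0,\\
&A\mathbf p=S_\pm q,&&A\mathbf r^\pm=R_\pm/S_\pm&&\text{for }|u|<\rho,\ \pm(\operatorname{Re}u-\gamma)>\delta,\\
&A\mathbf r^+=R_+/S_+,&&A\mathbf r^-=R_-/S_-&&\text{for }|u|<\rho,\ |\operatorname{Re}u-\gamma|<\delta .
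\end{aligned}\tag{4.3}$$
The determinants of these systems are $W$, $W$ and $w_0W$, so $A$ is well defined.

We make one modification. Around each pole of $S_\pm$ take a small fixed disc, away from $K$ and the zeros of $T$, $U$ and $f_\pm$. In this disc replace $q$ by
$$q-\frac{UR_\pm}{Tf_\pm}=\frac{UP}{Tf_\pm}.$$
Then $A$ is holomorphic in each piece, except for at most simple poles at the zeros of $T$. By (2.1) and (3.4),
$$A=(c,0)+O(1/u)\quad(u\to\infty),\qquad\text{with } c=0\text{ if $l$ is odd}.\tag{4.4}$$

Let $B$ be the rational row vector that has the same principal parts as $A$ and the same value at infinity. For any row vector $V$ put
$$V^\pm=n^{-\lambda\mp\gamma}\,V\mathbf e_\pm,\qquad |V|_*=|V^+|+|V^-| .$$
Up to constant factors, $|V|$ lies between $n^{\lambda-|\gamma|}|V|_*$ and $n^{\lambda+|\gamma|}|V|_*$. Let $\|B\|$ be the sum of the $*$-norms of $B(\infty)$ and of the residues of $B$. Below, $\varepsilon$ denotes a positive constant, independent of $n$, which may decrease from line to line.

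**Lemma 5.** *For large $n$ we have $B\ne0$. Moreover*
$$|A-B|_*=O(n^{-\varepsilon})\|B\|$$
*on compact sets that avoid the lines $\operatorname{Re}u=\gamma\pm\delta$ and the boundaries of the small discs.*

*Proof.* The jumps of $A$ lie on two contours. The first, $\Sigma$, consists of the circle $|u|=\rho$, the two chords $\operatorname{Re}u=\gamma\pm\delta$ and the small circles. The second, $\Sigma'$, is the part $|u|\ge\rho$ of the imaginary axis.

*Step 1: the jump on $\Sigma$.* We show that it has the form $AM$, where $A$ is one of the two boundary values and the operator $*$-norm of the matrix $M$ satisfies
$$\|M\|_{L^\infty(\Sigma)}+\|M\|_{L^2(\Sigma)}=O(n^{-\varepsilon}).\tag{4.5}$$

Across the right chord $A\mathbf r^+$ is continuous. By (3.3) and Lemma 4, $A\mathbf p$ jumps by
$$\frac{R_+-R_-}{S_-w_0}-\frac1{w_0}\Big(\frac{R_+}{S_+}-\frac{R_-}{S_-}\Big)=\Big(\frac{S_+}{S_-}-1\Big)\frac{A\mathbf r^+}{w_0}.$$
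Hence
$$M=\Big(\frac{S_+}{S_-}-1\Big)\frac{\mathbf r^+\,(r^+_{n-1},\,-r_n^+)}{w_0W}.$$
By Lemma 2, $\mathbf r^+=r^+_{n-1}(\mathbf e_++O(t/n))$. Together with (3.9) this gives
$$|M|_*\le C\,\frac{\log2t}{t}\Big(\frac tn\Big)^{2\gamma+2\delta}n^{2\gamma}\big(1+t\,n^{-1-2\gamma}\big)^2\le C\,n^{-2\delta}\,t^{2|\gamma|+2\delta-1}\log2t .$$
Since $|\gamma|+\delta<\frac14$, this proves (4.5) on the right chord. The left chord is symmetric. On the small circles $M$ has the same rank one form, with a scalar factor independent of $n$, and (3.6) gives $|M|_*=O(n^{-2\delta})$.

On the large circle we claim that $M$ has ordinary norm $O(n^{-1}\log n)$. Where $\pm\operatorname{Re}u\ge\frac14$, the numbers $A\mathbf p$ and $A\mathbf r^\pm$ change by factors $1+O(n^{-1}\log n)$, and Lemma 3 applies. Where $|\operatorname{Re}u|\le\frac14$, it follows from (3.3) and (4.2) that each definition in (4.3) yields
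$$(A\mathbf r^+,A\mathbf r^-)=S_0^{-1}(R_+,R_-)\big(\mathrm{Id}+O(n^{-1}\log n)\big).$$
The matrix $(\mathbf r^+,\mathbf r^-)$ has bounded condition number there, by (3.9). This proves the claim.

Thus $|M|_*=O(n^{2|\gamma|-1}\log n)$ on a circle of length $O(n)$. As $|\gamma|<\frac14$, (4.5) follows.

*Step 2: the jump on $\Sigma'$.* Here $F=A\mathbf p=S_0q$ is continuous. By (4.2), $A\mathbf r^+$ jumps by $eFw_0$, where $e=O(1/n)$. So the jump of $A$ is
$$J=eFw_0\,(-p_{n-1},\,p_n)/W .$$

Let $\mathcal C$ and $\mathcal C'$ be the Cauchy transforms over $\Sigma$ and $\Sigma'$, suitably oriented. By Liouville's theorem,
$$A=B+\mathcal C(AM)+\mathcal C'J .\tag{4.6}$$
The contour $\Sigma\cup\Sigma'$ is a union of a bounded number of segments, rays and circles. Hence the boundary values of its Cauchy transform are bounded operators on $L^2$, uniformly in $n$ [3].

Let $\nu$ be the $L^2(\Sigma)$ norm of $|AM|_*$, and let $\|F\|$ be the norm of $F$ in $L^2(\Sigma',\mu)$. Call the part $|u|\le2\rho$ of $\Sigma'$ *near*, and the rest *far*.

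Multiply (4.6) by $\mathbf p(u)$. By the Christoffel–Darboux formula,
$$\frac{p_n(u)p_{n-1}(v)-p_{n-1}(u)p_n(v)}{W\,(u-v)}$$
is the kernel of the orthogonal projection $\Pi$ of $L^2(\mu)$ onto the polynomials of degree less than $n$. So on $\Sigma'$,
$$F=\big(B+\mathcal C(AM)\big)\mathbf p\pm\Pi(eF1_{\Sigma'}).$$
The last term has norm $O(\|F\|/n)$. To bound the first term we use (3.10) on the near part. On the far part we use (3.5) and the bound $|\mathcal C(AM)|_*=O(\nu/\sqrt n)$. The result is
$$\|F\|\le Cn^{|\gamma|}\big(\sqrt n\,\|B\|+\nu\big).\tag{4.7}$$

Next, $|J|_*\le Cn^{\lambda+|\gamma|-1}|F|\,|\mathbf p|\,w_0$. By (3.10) and (3.5),
$$\|J\|_{L^2(\text{near})}\le Cn^{|\gamma|-1}\|F\|,\qquad\|J\|_{L^1(\Sigma')}\le Cn^{|\gamma|-1/2}\|F\| .\tag{4.8}$$
The far part is at distance at least $\rho$ from $\Sigma$, and $\Sigma$ has length $O(n)$. Therefore
$$\|\mathcal C'J\|_{L^2(\Sigma)}\le Cn^{|\gamma|-1}\|F\|\le Cn^{2|\gamma|-1/2}\big(\|B\|+\nu\big).$$

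*Step 3: conclusion.* Take boundary values of (4.6) on $\Sigma$ and multiply by $M$. By (4.5) we get $\nu\le Cn^{-\varepsilon}(\|B\|+\nu)$, so that
$$\nu=O(n^{-\varepsilon})\|B\|.\tag{4.9}$$
The stated estimate follows from (4.6)–(4.9) and the Cauchy–Schwarz inequality. If $B=0$, the same formulas give $A=0$, which is impossible since $Q\neq0$. ∎

**Theorem 6.** *Let $f_\pm$ be a pair of sums of $\hat f$, with abscissa $\sigma_*$. Let $K$ be a compact subset of the half-plane $\pm(\operatorname{Re}x-\sigma_*)>0$ containing no pole of $f_\pm$, and let $\eta>0$. Then there is $\eta'>0$ such that, for all large $n$,*
$$|f_n(x)-f_\pm(x)|\le n^{-2\kappa|\operatorname{Re}x-\sigma_*|+\eta}\tag{4.10}$$
*for every $x\in K$ outside at most $k_\pm$ discs of radius $n^{-\eta'}$.*

*In particular, the continued fraction converges in capacity to $f_+$ for $\operatorname{Re}x>\sigma_*$, and to $f_-$ for $\operatorname{Re}x<\sigma_*$. If $k_\pm=0$, the convergence in the corresponding half-plane is locally uniform away from the poles.*

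*Proof.* We treat the upper sign. Choose a regular $\sigma>\sigma_*$ with $4I(\sigma)\notin\mathbb Z$. We take it so close to $\sigma_*$ that $K$ lies to its right, $\lfloor I(\sigma)\rfloor=k_+$, and $2\kappa(\sigma-\sigma_*)<\eta/2$. Then (4.1) holds with $\gamma\ne0$. Scale $P,Q$ so that $\|B\|=1$.

By (3.7) and Lemma 5, on compact sets away from the contours and the zeros of $T$,
$$A\mathbf p=z_-^{n-1}n^{u-\gamma}\big(h_-B^-+O(n^{-\varepsilon})\big)+z_+^{n-1}n^{\gamma-u}\big(h_+B^++O(n^{-\varepsilon})\big).\tag{4.11}$$

At a zero of $T$ the function $A\mathbf r^+$ is regular, and $\mathbf r^+$ is a multiple of $\mathbf e_++O(1/n)$. Hence the residues of $B^+$ are $O(n^{2|\gamma|-1})$. By (4.4),
$$|B^+(\infty)|=n^{-2\gamma}|B^-(\infty)| .\tag{4.12}$$
There are three cases.

(i) If $l$ is odd, then $B(\infty)=0$ and $k_+=\deg T-1$.

(ii) If $l$ is even and $\gamma>0$, then $B^+(\infty)=O(n^{-2\gamma})$ and $k_+=\deg T$.

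(iii) If $l$ is even and $\gamma<0$, then $k_+=\deg T-1$. Also $l\ge2$, because $I(\sigma)>0$, so $U$ has a zero. At that point $A\mathbf p=0$, $\operatorname{Re}u<\gamma$ and $h_+\neq0$. Hence (4.11) gives $B^+=O(n^{-\varepsilon})$ there. It follows that $B^+(\infty)=O(n^{-\varepsilon})$, and then $B^-(\infty)=O(n^{-\varepsilon})$ by (4.12).

In every case the residues and the constant term of $B^+$ are $O(n^{-\varepsilon})$. Since $\|B\|=1$, we conclude that
$$TB^-=Z_n+O(n^{-\varepsilon}),$$
where $Z_n$ is a polynomial of degree at most $k_+$ whose largest coefficient has modulus $\asymp1$.

On $K$ the functions $S_+$, $T$, $U$ and $h_-$ are finite and nonzero. So (4.3), (4.11) and (3.6) give
$$|Q|\ge C^{-1}n^{\operatorname{Re}u-\gamma}\big(|Z_n|-Cn^{-\varepsilon}\big),\qquad |R_+|\le Cn^{\gamma-\operatorname{Re}u}.$$
Outside the discs of radius $n^{-\eta'}$ about the zeros of $Z_n$ we have $|Z_n|\ge C^{-1}n^{-k_+\eta'}$. Choose $\eta'$ with $k_+\eta'<\min(\varepsilon,\eta/2)$. Since $f_+-f_{n+j}=R_+/Q$ and $\operatorname{Re}u-\gamma=\kappa(\operatorname{Re}x-\sigma)$, we obtain (4.10). ∎

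Since $f_+\neq f_-$, neither half-plane can be enlarged.

## 5. Ordinary and exceptional cases

When the abscissa is regular, the rate in Theorem 6 is exact and the elements of the fraction can also be estimated.

**Corollary 7.** *Suppose that $\sigma_*$ is regular. Then*
$$|f_n-f_\pm|\asymp n^{-2\kappa|\operatorname{Re}x-\sigma_*|}$$
*on the sets $K$ of Theorem 6. All but finitely many partial denominators in (2.2) are linear, and*
$$a_n=-\frac{in\tan\theta}{\kappa}+O(\sqrt n),\qquad b_n=-\frac{n^2}{4\kappa^2\cos^2\theta}\big(1+O(n^{-1/2})\big).$$

*Proof.* Take $\sigma=\sigma_*$ in Section 4. Then $l=\gamma=0$, $T=U=1$ and $B=(c,0)$. By Lemma 5, $c\neq0$. So for large index every solution of (2.1) has a denominator of full degree, which is the assertion on the partial denominators. On $K$, (4.3) and Lemma 5 give
$$f_+-f_{n+j}=S_+^2\,\frac{r_n^+}{p_n}\big(1+O(n^{-\varepsilon})\big),$$
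and the rate follows from (3.6) and (3.7).

By (4.6)–(4.9), the coefficient of $1/u$ in $A$ at infinity is $O(|c|\sqrt n)$. For large $u$ we have $Q=u^jA\mathbf p$ and $R_+=u^{-j}A\mathbf r^+$. Normalize $Q$ and $p_n$ to be monic. Their second coefficients then differ by $O(\sqrt n)$. By (3.4), the leading coefficients of the corresponding remainders have ratio $1+O(n^{-1/2})$.

Now $a_n$ is a difference of consecutive second coefficients, and $b_n$ is a ratio of consecutive leading coefficients of remainders. For (3.1) these two quantities are
$$-i(n+\lambda)\tan\theta\qquad\text{and}\qquad-\frac{n(n+2\lambda-1)}{4\cos^2\theta}.$$
It remains to return to the variable $x$. ∎

In the exceptional case $k_\pm\ge1$, the discs in Theorem 6 cannot in general be omitted. The following example adapts Stahl's example of a weight with sign changes [16].

Take $\theta=0$, $\lambda=1$ and $f_\pm(x)=(x^2+1)r_0^\pm(x)$. Then $\sigma_*=0$ and $k_\pm=1$. For even $n$ with $p_n(i)p_{n+1}(i)\ne0$, the only denominator satisfying (2.1) is, up to a constant,
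$$Q_n=\frac{p_{n+2}(x)p_n(i)-p_{n+2}(i)p_n(x)}{x^2+1}.$$
Its zeros are therefore poles of $f_n$.

Carry (3.7) one term further, and consider
$$\tfrac n2\big(p_{n+2}/p_n-1\big)+\lambda .$$
For $\operatorname{Re}x>0$ this tends to $x$. At $x=i$ it equals $-\tan(\log n+\varphi)+o(1)$ for a real constant $\varphi$, as long as the tangent stays bounded. By Hurwitz's theorem, every positive number is a limit point of poles of the approximants.

## 6. Gamma quotients and hypergeometric tails

Let $s=\sum_{i=1}^m(\alpha_i-\beta_i)$ be an integer. Put
$$f_+(x)=\prod_{i=1}^m\frac{\Gamma(x+\alpha_i)}{\Gamma(x+\beta_i)},\qquad f_-(x)=(-1)^s\prod_{i=1}^m\frac{\Gamma(1-x-\beta_i)}{\Gamma(1-x-\alpha_i)},\tag{6.1}$$
$$D(x)=\prod_{i=1}^m\sin\pi(x+\beta_i)-(-1)^s\prod_{i=1}^m\sin\pi(x+\alpha_i).$$
If $D\equiv0$, then $f_+$ is rational and its fraction terminates.

**Corollary 8.** *If $D\not\equiv0$, Theorem 6 applies to (6.1). The number $\kappa\ge2$ is an integer, and $D$ has $m-\kappa$ zeros modulo 1.*

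*If no difference $\alpha_i-\beta_{i'}$ is an integer, then $\sigma_*$ is the point at which*
$$I(\sigma)=\kappa\big(\sigma-\tfrac12\big)+\tfrac12\sum_i\operatorname{Re}(\alpha_i+\beta_i)+\sum_{\substack{D(\xi)=0\\ \sigma-1<\operatorname{Re}\xi<\sigma}}\operatorname{Re}\xi\tag{6.2}$$
*changes sign. For almost all complex parameters with given $s$ and $m\ge2$, we have $\kappa=2$ and $k_+=k_-=0$.*

*Proof.* The reflection formula gives
$$w=\frac{f_+(x)D(x)}{\prod\sin\pi(x+\beta_i)}=\pi^{-m}D(x)\prod\Gamma(x+\alpha_i)\Gamma(1-x-\beta_i).$$
The extreme terms $e^{\pm i\pi mx}$ cancel in $D$. Together with Stirling's series this gives (a) and (b), with $\omega_\pm$ positive multiples of $2\pi$.

Let $\xi$ run over the $m-\kappa$ zeros in (6.2), with multiplicity. Then
$$w=Ce^{i(\omega_+-\omega_-)x/2}\,\frac{\prod\Gamma(x+\alpha_i)\Gamma(1-x-\beta_i)}{\prod\Gamma(x-\xi)\Gamma(1-x+\xi)}.$$
Between $\sigma-iy$ and $\sigma+iy$, the argument of $\Gamma(x+c)$ increases by
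$$2(y\log y-y)+\pi\big(\sigma+\operatorname{Re}c-\tfrac12\big)+2\pi N+o(1),$$
where $N$ is the number of its poles to the right of the line. The formula for $\Gamma(1-x-c)$ follows on replacing $x$ by $-x$. In the sum, the terms in $y$ cancel. The terms in $N$ cancel against $N_--N_+$ in (2.4). What remains is (6.2).

For the last assertion, fix the $\beta_i$. The first $m-1$ elementary symmetric functions of the numbers $e^{2\pi i\alpha_i}$ are free, and hence so are the coefficients of $D$. For almost all parameters $D$ therefore has $m-2$ simple zeros whose real parts are distinct modulo 1. By (6.2) we may also suppose that no one-sided limit of $I$ at a jump is zero. The jump at $\sigma_*$ is then at most 1, and $|I(\sigma_*\pm0)|<1$. ∎

For the quotient (1.1) we have $4D=2\sin\pi x-4\cos\pi x$. Near $\sigma=0$, (6.2) reads
$$I(\sigma)=2\sigma-\tfrac12+\tfrac1\pi\arctan2 .$$
So $\sigma_*=\frac1{2\pi}\arctan\frac12=0.0737\ldots$ This number is regular, and Corollary 7 gives $b_n\sim-n^2/16$.

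**Corollary 9.** *For arbitrary complex $\alpha_i,\beta_i$ let*
$$\mathcal P=\prod_{i=1}^m\Gamma(x+\tfrac12+\alpha_i)\Gamma(x+\tfrac12-\alpha_i),\qquad\mathcal Q=\prod_{i=1}^m\Gamma(x+\tfrac12+\beta_i)\Gamma(x+\tfrac12-\beta_i),$$
*and suppose that*
$$\Phi(y)=\prod(y+\cos2\pi\alpha_i)-\prod(y+\cos2\pi\beta_i)$$
*is not identically zero. Then Theorem 6 applies to $f_+=(\mathcal P-\mathcal Q)/(\mathcal P+\mathcal Q)$, with $\sigma_*=0$ and $\kappa=2(m-\deg\Phi)$. The number $k_+$ is at most the number of zeros of $\Phi$ in $[1,\infty)$, counted with multiplicity.*

*Proof.* Take $f_-(x)=-f_+(-x)$, and let $H$ be the entire function $1/\mathcal P+1/\mathcal Q$. By the reflection formula,
$$w=\text{const}\cdot\frac{\Phi(\cos2\pi x)}{H(x)H(-x)} .$$
Stirling's series now gives (a) and (b).

The poles of $f_\pm$ lie among the zeros of $H(\pm x)$, with at most the same order. So $\mathrm{mult}(x)$ is at most the order of $\Phi(\cos2\pi x)$. By the symmetry noted in Section 2, $I$ is odd. Hence $\sigma_*=0$, and $I(+0)$ is half the total multiplicity on the imaginary axis. ∎

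The case $m=1$ is the quotient of Theorem A. The quotient of Entry 40 occurs for $m=4$.

**Corollary 10.** *Let $|\zeta|=1$, and let $s=\sum(\beta_i-\alpha_i)$ be real and greater than 1. Then*
$$f_+(x)=\sum_{k\ge0}\frac{(x+\alpha_1)_k\cdots(x+\alpha_m)_k}{(x+\beta_1)_k\cdots(x+\beta_m)_k}\,\zeta^k$$
*is either rational or covered by Theorem 6. In the latter case $-f_-$ is the same sum taken over $k<0$.*

*Proof.* Put $G(x)=\zeta^x\prod\Gamma(x+\alpha_i)/\Gamma(x+\beta_i)$. Both functions satisfy
$$f(x)=1+\frac{G(x+1)}{G(x)}f(x+1).$$
Since $s>1$, this equation has a formal Laurent solution $\hat f$. Truncations of $\hat f$ satisfy the equation up to arbitrarily high negative powers of $x$. Summing these errors to the right and to the left gives (a).

If $w\equiv0$, it follows that $f_+$ is rational. Otherwise $wG$ is a nonzero periodic function of at most exponential growth as $\operatorname{Im}x\to\pm\infty$. At each end it is therefore asymptotic to a multiple of a power of $e^{2\pi ix}$. By (a), $w$ decreases there faster than any power of $x$. This gives (b). ∎

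*Remarks*

1) For the quotient of Entry 40, Corollary 9 concerns the Jacobi fraction, which differs from the fraction written down by Ramanujan. His fraction has explicit elements and equals the quotient when it terminates [7], [13]. The Jacobi fraction represents the quotient for all parameters, but we give no closed form for its elements.

2) The exponent $s$ in (2.3) was assumed real so that $\mu$ is positive. We have not treated complex $s$, or different exponents at the two ends of the line.

## References

[1] B. C. Berndt, R. L. Lamphere and B. M. Wilson, *Chapter 12 of Ramanujan's second notebook: continued fractions*, Rocky Mountain J. Math., 15 (1985), pp. 235–310.

[2] H. Cohen, *Continued fractions of polynomial type: theory and encyclopedic dictionary*, arXiv:2607.06581.

[3] G. David, *Opérateurs intégraux singuliers sur certaines courbes du plan complexe*, Ann. Sci. École Norm. Sup., 17 (1984), pp. 157–189.

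[4] P. Deift, A. Its and I. Krasovsky, *Asymptotics of Toeplitz, Hankel, and Toeplitz+Hankel determinants with Fisher–Hartwig singularities*, Ann. of Math., 174 (2011), pp. 1243–1299.

[5] P. Deift and X. Zhou, *A steepest descent method for oscillatory Riemann–Hilbert problems*, Ann. of Math., 137 (1993), pp. 295–368.

[6] A. S. Fokas, A. R. Its and A. V. Kitaev, *The isomonodromy approach to matrix models in 2D quantum gravity*, Comm. Math. Phys., 147 (1992), pp. 395–430.

[7] D. P. Gupta and D. R. Masson, *Watson's basic analogue of Ramanujan's Entry 40 and its generalization*, SIAM J. Math. Anal., 25 (1994), pp. 429–440.

[8] L. Jacobsen, *Domains of validity for some of Ramanujan's continued fraction formulas*, J. Math. Anal. Appl., 143 (1989), pp. 412–437.

[9] R. Koekoek, P. A. Lesky and R. F. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their q-Analogues*, Springer, Berlin, 2010.

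[10] T. Kriecherbauer and K. T.-R. McLaughlin, *Strong asymptotics of polynomials orthogonal with respect to Freud weights*, Internat. Math. Res. Notices (1999), pp. 299–333.

[11] G. López Lagomasino, *Convergence of Padé approximants of Stieltjes type meromorphic functions and comparative asymptotics for orthogonal polynomials*, Math. USSR-Sb., 64 (1989), pp. 207–227.

[12] A. P. Magnus, *Toeplitz matrix techniques and convergence of complex weight Padé approximants*, J. Comput. Appl. Math., 19 (1987), pp. 23–38.

[13] D. R. Masson, *A generalization of Ramanujan's best theorem on continued fractions*, C. R. Math. Rep. Acad. Sci. Canada, 13 (1991), pp. 167–172.

[14] D. R. Masson, *The last of the hypergeometric continued fractions*, arXiv:math/9409229.

[15] H. Stahl, *The convergence of Padé approximants to functions with branch points*, J. Approx. Theory, 91 (1997), pp. 139–204.

[16] H. Stahl, *Spurious poles in Padé approximation*, J. Comput. Appl. Math., 99 (1998), pp. 511–527.

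[17] H. S. Wall, *Analytic Theory of Continued Fractions*, Van Nostrand, New York, 1948.

[18] G. N. Watson, *Ramanujan's continued fraction*, Proc. Cambridge Philos. Soc., 31 (1935), pp. 7–17.
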